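\documentclass{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\numberwithin{equation}{section}

\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\u{\mathfrak{u}}
\def\su{\mathfrak{su}}
\def\sl{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\R{\mathcal{R}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{span}

\title{A short proof and a correction of the holonomy classification
of Lorentz-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short self-contained proof of the classification of holonomy
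algebras of Lorentz-K\"ahler manifolds is given. Apart from two
algebras in complex dimension two, the weakly irreducible not
irreducible holonomy algebras are characterized by one linear
condition and are realized by one formula for the potential. The
proof shows that Galaev's list is incomplete. The missing algebras
are determined, and two explicit counterexamples are given.
\end{abstract}

\maketitle

{\bf 2010 Mathematical Subject Codes:} 53C29, 53C50, 53C55

\tableofcontents

\section{Introduction}

A pseudo-K\"ahler manifold of complex signature $(1,n+1)$ is called
Lorentz-K\"ahler. By the theorems of Wu \cite{Wu} and Berger
\cite{Ber}, the classification of holonomy algebras of such manifolds
comes down to the subalgebras of $\u(1,n+1)$ that are weakly
irreducible but not irreducible. The analogous Lorentzian problem was
solved in \cite{BI93,Lei,Gmetrics}. Galaev treated the
Lorentz-K\"ahler case in his thesis \cite{Thesis}, and later, with a
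shorter proof and a different list, in \cite{G}. The latter proof is
the simplest one known to us. It uses the action on the boundary of
the complex hyperbolic space, the structure of transitive groups of
similarities, a description of all algebraic curvature tensors, a
non-existence theorem, and four potentials whose holonomy is found
from iterated covariant derivatives of the curvature.

The purpose of this paper is to give a simpler proof. The statement
has to be changed, because {\it the ``only if'' assertion in part 2
of the main theorem \cite[Th.~3.1]{G} is false}: holonomy algebras
are missing from the list already in complex dimension three. We
prove part 1 of that theorem and the ``if'' assertion of part 2 as
they stand, and we prove the ``only if'' assertion for the completed
list. In particular, every weakly irreducible not irreducible Berger
subalgebra of $\u(1,n+1)$ turns out to be a holonomy algebra,
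contrary to \cite[Th.~6.1]{G}.

The proof is built around one condition. A subalgebra $\g$ preserving
a complex isotropic line has linear parts $A\in\u(n)$ and a real
subspace $W\subset\Co^n$ of pure translations. The condition is that
$\g$ contains the center of the Heisenberg algebra and
$$A(W^\bot)\subset W.$$
In Section \ref{secW} we list the weakly irreducible algebras with
this property. In Section \ref{secB} we derive the property from the
first Bianchi identity. In Section \ref{secM} we realize all these
algebras by a single potential. Its metric matrix takes values in the
complexified group, which bounds the holonomy from above. Its
connection along one complex line is prescribed, which bounds the
holonomy from below. Section \ref{secE} contains the counterexamples.
Beyond textbook material, only the Ambrose-Singer theorem is used.

Several ingredients come from earlier work. The division into three
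steps goes back to the Lorentzian case. The notation, the
endomorphism $\theta$, the algebras of types I and II below, and the
idea of encoding a basis of the algebra in the Taylor coefficients of
a potential are taken from \cite{G}. Proposition \ref{normal} is the
Hermitian analog of the normal form of B\'erard-Bergery and Ikemakhen
\cite{BI93}; it replaces the geometric argument of \cite{G} by the
classical Casimir argument from Lie algebra cohomology \cite{HS}.
Cohomology of indecomposable algebras is also used in \cite{ACL}. The
lists of \cite{Thesis} and \cite{G} are compared with ours at the end
of Section \ref{secT}.

\section{Preliminaries}

Let $V=\Co^{1,n+1}$, $n\ge0$, with the Hermitian form $h$, linear in
the first argument. Put $g=\re h$, and let $J$ be the multiplication
by $i$. A subalgebra $\g\subset\u(V)=\u(1,n+1)$ is {\it irreducible}
if it preserves no proper non-zero real subspace of $V$, and {\it
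weakly irreducible} if it preserves no such subspace that is
non-degenerate for $g$.

Let $\R(\g)$ be the space of skew-symmetric real bilinear maps
$R:V\times V\to\g$ satisfying the Bianchi identity
$R(x,y)z+R(y,z)x+R(z,x)y=0$. As usual, such maps satisfy
$$g(R(x,y)z,w)=g(R(z,w)x,y),\qquad R(ix,y)=-R(x,iy).$$
The algebra $\g$ is a {\it Berger algebra} if it is spanned by the
values of the elements of $\R(\g)$. The Ambrose-Singer theorem
\cite{AS} says that the holonomy algebra at a point is spanned by the
curvature operators at all points, carried to that point by parallel
transport along all curves. Hence holonomy algebras are Berger
algebras.

Write $V=\Co p\oplus E\oplus\Co q$, where $p,q$ are isotropic,
$h(p,q)=1$, and $E=\Co^n$ is orthogonal to $p$ and $q$. Then
$p^\bot=\Co p\oplus E$. For a real subspace of $E$, the symbol $\bot$
denotes the $g$-orthogonal complement {\it in} $E$. The stabilizer
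$\p=\u(1,n+1)_{\Co p}$ of $\Co p$ consists of the matrices
$$(a,A,Z,c)=\begin{pmatrix}a&-\bar Z^t&ic\\0&A&Z\\0&0&-\bar a\end{pmatrix},
\qquad a\in\Co,\ A\in\u(n),\ Z\in E,\ c\in\Real.$$
Put $N_Z=(0,0,Z,0)$ and $\nu=(0,0,0,1)$, so that $\nu x=ih(x,p)p$.
For $k=(a,A)\in\Co\oplus\u(n)$ let $\rho(k)=\bar a+A\in\gl(E)$. Then
\begin{equation}\label{br}
\begin{aligned}
{}[(k,Z,c),(k',Z',c')]&=([k,k'],\,\rho(k)Z'-\rho(k')Z,\,*),\\
[N_Z,N_{Z'}]&=2\im h(Z,Z')\,\nu.
\end{aligned}
\end{equation}
In particular, conjugation by $\exp N_Y$ keeps $k$ and replaces $Z$
by $Z-\rho(k)Y$.

For a subalgebra $\g\subset\p$, let $\k$ be its projection to
$\Co\oplus\u(n)$, and put
$$W=\{Z\in E\mid (0,0,Z,c)\in\g\text{ for some }c\},\qquad
F=\{X\in E\mid\rho(\k)X=0\}.$$
These objects do not change under conjugation by $\exp N_Y$. The real
subspace $W$ is $\rho(\k)$-invariant by \eqref{br}. So is $W^\bot$,
since each $\rho(k)$ is a real scalar plus a skew-symmetric operator.
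The subspace $F$ is complex. If $F\ne0$, then $\re a=0$ on $\k$,
because the eigenvalues of $A$ are imaginary. We call $\g$ {\it
admissible} if
\begin{equation}\label{adm}
\nu\in\g\qquad\text{and}\qquad A(W^\bot)\subset W\quad\text{for all }(a,A)\in\k.
\end{equation}

A real subspace $L\subset E$ with $L+iL=E$ can be written as
$L=\Co^m\oplus L_0$, where $\Co^m=L\cap iL$ and $L_0$ is a real form
of $\Co^{n-m}=(\Co^m)^\bot$. For $X\in L_0$ let $\theta X$ be the
$g$-orthogonal projection of $iX$ to $L_0$, and extend $\theta$
complex linearly to $\Co^{n-m}$. On $L_0$ the operator $\theta$ is
skew-symmetric and $h(X,Y)=g(X,Y)-ig(\theta X,Y)$. Hence
$\theta\in\u(n-m)$, and $\theta=0$ exactly when $L_0$ is spanned by
an $h$-orthonormal basis. Define the subalgebra
$$\m_L=\{(a,\,A_0\oplus(\im a)(i+\theta))\mid a\in\Co,\ A_0\in\u(m)\}
\subset\Co\oplus\u(n).$$
For $m=n$ it is the whole of $\Co\oplus\u(n)$.

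\section{The Classification Theorem}\label{secT}

\begin{theorem}\label{main}
For a subalgebra $\g\subset\u(1,n+1)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\g$ is the weakly irreducible not irreducible holonomy
algebra of a Lorentz-K\"ahler manifold;
\item[(b)] $\g$ is a weakly irreducible not irreducible Berger algebra;
\item[(c)] $\g$ is conjugate to an algebra from the following list.
\end{itemize}

{\bf 1)} For $n=0$:
$$\g_0=\su(1,1),\qquad \g_1=\p,\qquad
\g_2=\{\diag(a,-\bar a)\mid a\in\Co\},$$
$$\g_3^\gamma=\Real\diag(\gamma,-\bar\gamma)+\Real\nu\quad(\gamma\in\Co).$$

{\bf 2)} For $n\ge1$, with $L=\Co^m\oplus L_0$ as above and $0\le m\le n$:
\begin{itemize}
\item[I.] $\{(k,Z,c)\mid k\in\k,\ Z\in L,\ c\in\Real\}$, where
$\k\subset\m_L$ is any subalgebra.

\item[II.] $\{(0,A+\psi(X),Z+X,c)\mid A\in\k_0,\ Z\in\Co^r,\
X\in\Co^{m-r}\oplus L_0,\ c\in\Real\}$, where $1\le r\le m$, the sum
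$\Co^m=\Co^r\oplus\Co^{m-r}$ is orthogonal, $\k_0\subset\u(r)$ is a
subalgebra, and $\psi:\Co^{m-r}\oplus L_0\to\u(r)$ is a non-zero real
linear map whose image is commutative, commutes with $\k_0$ and
intersects $\k_0$ trivially.

\item[III.] $\{(k,Z+\varphi(k),c)\mid k\in\k,\ Z\in L,\ c\in\Real\}$,
where $\k\subset\m_L$ is a subalgebra on which $a$ is imaginary and
not identically zero, and $\varphi:\k\to i(L_0\cap\ker\theta)$ is a
non-zero real linear map vanishing on $[\k,\k]$.
\end{itemize}
\end{theorem}

Ricci-flatness means that the holonomy algebra lies in $\su(1,n+1)$.
This gives the following.

\begin{corol}
The weakly irreducible not irreducible holonomy algebras of
Ricci-flat Lorentz-K\"ahler manifolds are, up to conjugation, $\g_0$
and those other algebras of the list on which $2i\im a+\tr A=0$.
\end{corol}

{\bf Proof of Theorem \ref{main}.} The Ambrose-Singer theorem gives
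(a)$\Rightarrow$(b).

Assume (b). By Proposition \ref{line}, either $\g=\g_0$, or we may
suppose that $\g\subset\p$. In the second case $\g$ is conjugate to
$\g_2$ or admissible, by Theorem \ref{berger}. Proposition \ref{list}
now gives (c).

Assume (c). The algebras $\g_0$ and $\g_2$ are treated in Section
\ref{secTwo}. The others preserve $\Co p$, they are weakly
irreducible and admissible by Proposition \ref{list}, and they are
holonomy algebras by Theorem \ref{real}. \qed

\medskip

{\bf Remark.} Part 1 agrees with \cite[Th.~3.1]{G}. The four families
in part 2 of that theorem are, in order:
\begin{itemize}
\item type I with $m=n$;
\item type I with $m<n$, $\theta=0$, $\re a\equiv0$ and $a\not\equiv0$;
\item type I with $m<n$ and $a\equiv0$;
\item type II.
\end{itemize}
Thus two kinds of algebras are missing there. The first consists of
the algebras of type I with $m<n$ for which $\re a\not\equiv0$ or
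$(\im a)\theta\not\equiv0$. They are recognized as Berger algebras in
\cite[Th.~5.1]{G} and then excluded by \cite[Th.~6.1]{G}. Those with
$\theta=0$ had been listed, correctly, as holonomy algebras in
\cite{Thesis}. The second kind is type III, which occurs in neither
\cite{Thesis} nor \cite{G}.

\section{Weakly irreducible subalgebras}\label{secW}

\begin{prop}\label{line}
Let $\g\subset\u(1,n+1)$ be weakly irreducible and not irreducible.
Then either $\g$ is conjugate to a subalgebra of $\p$, or $n=0$ and
$\g=\su(1,1)$.
\end{prop}

{\it Proof.} The $g$-radical $I$ of a proper non-zero invariant
subspace is invariant and isotropic, of real dimension $1$ or $2$. If
$I+iI$ is degenerate, its radical is an invariant complex isotropic
line, and we are done. Otherwise $I+iI=V$. Then $n=0$ and $I$ is a
real form of $V$ on which $\im h$ is symplectic, so
$\g\subset\sl(I)=\su(1,1)$. A proper subalgebra of $\sl(I)$ is
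solvable and hence preserves a complex line. This line is isotropic
by weak irreducibility. \qed

\begin{prop}\label{normal}
Let $\g\subset\p$ be weakly irreducible. After a conjugation by some
$\exp N_Y$,
$$\g+\Real\nu=\{(k,Z+\varphi(k),c)\mid k\in\k,\ Z\in W,\ c\in\Real\},$$
where $\varphi:\k\to W^\bot\cap F$ is linear and vanishes on
$[\k,\k]$. With $U=\varphi(\k)$, the $\rho(\k)$-invariant subspace
$L=W\oplus U$ satisfies $L+iL=E$.
\end{prop}

{\it Proof.} For $(k,Z,c)\in\g$ let $\varphi(k)$ be the
$W^\bot$-component of $Z$. It depends only on $k$, and by \eqref{br}
\begin{equation}\label{coc}
\varphi([k,k'])=\rho(k)\varphi(k')-\rho(k')\varphi(k).
\end{equation}
Let $k_j$ be a basis of $\k$ orthonormal for an invariant scalar
product, and put $\rho_j=\rho(k_j)$. Conjugate by $\exp N_Y$, where
$Y\in W^\bot$ minimizes $\sum_j|\varphi(k_j)-\rho_jY|^2$. The new map
$\varphi$ satisfies $\sum_j\rho_j^*\varphi(k_j)=0$. Using
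\eqref{coc} and $[\rho_j^*,\rho(k)]=\rho([k_j,k])^*$, we get
$$\sum_j\rho_j^*\rho_j\varphi(k)=
\sum_j\Big(\rho_j^*\varphi([k_j,k])+\rho([k_j,k])^*\varphi(k_j)\Big)=0,$$
where the last equality holds because $\mathrm{ad}\,k$ is
skew-symmetric. Pairing with $\varphi(k)$ gives $\rho_j\varphi(k)=0$
for all $j$. So $\varphi(\k)\subset F$, and $\varphi([\k,\k])=0$ by
\eqref{coc}. Finally, $(L+iL)^\bot\subset E$ is $\g$-invariant and
positive definite, hence zero. \qed

\medskip

To make \eqref{adm} explicit, decompose $E=E_0\oplus E_1\oplus E_2$
orthogonally, with
$$E_0=W\cap iW,\qquad E_2=(W+iW)^\bot=W^\bot\cap iW^\bot.$$
Then $W=E_0\oplus W_1$ and $W^\bot=W_1'\oplus E_2$, where $W_1$ and
$W_1'$ are $g$-orthogonal real forms of $E_1$. Let $\theta\in\u(E_1)$
be the operator associated with $W_1$.

\begin{lem}\label{lin}
Let $W\subset E$ be a real subspace and $(a,A)\in\Co\oplus\u(n)$. The
conditions $(\bar a+A)W\subset W$ and $A(W^\bot)\subset W$ hold
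together if and only if
$$AE_0\subset E_0,\qquad A|_{E_1}=(\im a)(i+\theta),\qquad A|_{E_2}=0.$$
\end{lem}

{\it Proof.} The first condition implies that $A$ preserves $E_0$,
$E_1$ and $E_2$, so we may assume this. On $E_0$ there is no further
restriction, and on $E_2$ the conditions say that $A=0$. On $E_1$
they say that
$$AX\in W_1,\qquad AX-(\im a)\,iX\in W_1'\qquad\text{for all }X\in W_1'.$$
This determines $AX$ as the projection of $(\im a)\,iX$ to $W_1$, so
there is at most one solution. The operator $(\im a)(i+\theta)$ is a
solution. Indeed, $\theta$ preserves $W_1$ and hence $W_1'$. Also
$W_1'=(i-\theta)W_1$ by the definition of $\theta$, so
$(i+\theta)W_1'=(1+\theta^2)W_1\subset W_1$. \qed

\begin{prop}\label{list}
Up to conjugation, the weakly irreducible admissible subalgebras of
$\p$ are precisely $\g_1$ and $\g_3^\gamma$ for $n=0$, and the
algebras of types {\rm I, II, III} for $n\ge1$.
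\end{prop}

{\it Proof.} For $n=0$ admissibility means $\nu\in\g$, which gives
$\g_1$ and $\g_3^\gamma$. Let $n\ge1$, and let $\g$ be admissible and
in the form of Proposition \ref{normal}. We apply Lemma \ref{lin}.

If $\varphi=0$, then $W=L$, $E_2=0$ and $\k\subset\m_L$. This is type I.

Let $\varphi\ne0$ and $a\not\equiv0$. Since $F\ne0$, we have
$\re a\equiv0$. The $E_2$-components of the vectors of $U$ lie in $F$
and span $E_2$ over $\Co$, whereas $\rho(k)=\bar a$ on $E_2$. Hence
$E_2=0$ and $\k\subset\m_W$. On $E_1$ we have
$\rho(k)=(\im a)\theta$, so
$U\subset W_1'\cap\ker\theta=i(W_1\cap\ker\theta)$. This is type III,
with $W$ in the role of $L$.

Let $\varphi\ne0$ and $a\equiv0$. Then $E_1\oplus E_2\subset F$. Put
$\Co^r=F^\bot\subset E_0$, so that $0\ne\k\subset\u(r)$. Writing
$L=\Co^m\oplus L_0$, we have
$\Co^{m-r}\oplus L_0=L\cap F=(W\cap F)\oplus U$. The ideal
$\k_0=\ker\varphi$ contains $[\k,\k]$, so its orthogonal complement
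$\mathfrak a$ in $\k$ is central. Put $\psi=0$ on $W\cap F$ and
$\psi=(\varphi|_{\mathfrak a})^{-1}$ on $U$. This is type II.

Conversely, \eqref{br} and Lemma \ref{lin} show that the listed sets
are admissible subalgebras. Here $W=L$ for types I and III, while for
type II we have $W\supset\Co^r$, so that $\k$ annihilates $W^\bot$.

It remains to check weak irreducibility. Let $V=V_1\oplus V_2$ be an
invariant $g$-orthogonal decomposition, numbered so that
$h(V_1,p)\ne0$. If $h(V_1,p)$ were a real line $\Real\lambda$, the
vector $i\lambda p\in\nu V_1\subset V_1$ would be $g$-orthogonal to
$V_1$. Hence $\Co p=\nu V_1\subset V_1$ and $V_2\subset p^\bot$. For
$n=0$ this already gives $V_2=0$. For $n\ge1$ let
$x=\lambda p+X\in V_2$ with $X\in E$. If $\xi=(0,A,Z,c)\in\g$ and
$AX=0$, then
$$\xi x=-h(X,Z)p\in V_1\cap V_2=0.$$
Taking $\xi=N_Z$ gives $h(X,W)=0$, so $X=0$ for types I and III. For
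type II it gives $X\perp\Co^r$. Then every $\xi\in\g$ may be used, so
$h(X,L)=0$ and again $X=0$. Thus $V_2\subset\Co p\subset V_1$, and
$V_2=0$. \qed

\section{Berger algebras}\label{secB}

\begin{theorem}\label{berger}
A weakly irreducible Berger subalgebra $\g\subset\p$ is admissible,
unless $n=0$ and $\g$ is conjugate to $\g_2$.
\end{theorem}

The theorem is the union of the two lemmas below. We take $\g$ in the
form of Proposition \ref{normal}. The pair symmetry and the Berger
property give, for any $x,y\in V$,
\begin{equation}\label{key}
g(\xi x,y)=0\ \text{ for all }\xi\in\g\quad\Longleftrightarrow\quad
R(x,y)=0\ \text{ for all }R\in\R(\g).
\end{equation}
Write $R(x,y)=(a(x,y),A(x,y),Z(x,y),c(x,y))$. By \eqref{key},
$R(\Co p,p^\bot)=0$. The Bianchi identity then gives
\begin{equation}\label{pq}
a(x,y)=0,\qquad R(\lambda p,q)x=\lambda\,a(x,q)\,p
\qquad(x,y\in p^\bot,\ \lambda\in\Co).
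\end{equation}

\begin{lem}\label{cond}
$A(W^\bot)\subset W$ for all $(a,A)\in\k$.
\end{lem}

{\it Proof.} We must show that $g(AX,Y)=0$ for
$X,Y\in W^\bot=L^\bot\oplus U$.

First let $X,Y\in L^\bot$ and $R\in\R(\g)$. By \eqref{key},
$R(q,X)=R(q,Y)=0$. The Bianchi identity gives $R(X,Y)q=0$, that is,
$R(X,Y)=(0,A(X,Y),0,0)$. For $T\in L$ it gives
$$A(X,Y)T=-A(Y,T)X-A(T,X)Y.$$
By \eqref{pq} the three operators here belong to $\rho(\k)$, so they
preserve $L$ and $L^\bot$. Hence both sides vanish. Since $L+iL=E$,
we get $R(X,Y)=0$, and \eqref{key} gives $g(AX,Y)=0$.

As $A$ is skew-symmetric, it remains to treat $0\ne X\in U$ and
$Y\in W^\bot$. Now $F\ne0$, so $\re a\equiv0$, the representation
$\rho$ is orthogonal, and $A$ acts on $F$ as the scalar $a$. The
invariant subspace $W^\bot$ is the sum of its intersections with $F$
and $F^\bot$, and $AX\in F$. So we may assume $X,Y\in W^\bot\cap F$.

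Let $R\in\R(\g)$. Since $g(\xi p,q)=\re a=0$ on $\g$, we have
$R(p,q)=0$. By \eqref{pq}, $a(x,q)=0$ for $x\in p^\bot$, and so also
$a(x,iq)=-a(ix,q)=0$. Thus the $2$-form $a(\cdot,\cdot)$ is
determined by $a(q,iq)$. Because $g(R(x,y)X,Y)=g(a(x,y)X,Y)$, it is
enough to prove that $g(R(q,iq)X,Y)=0$.

Let $x\in F$ and $y\in F^\bot$. Then $R(x,y)=0$ by \eqref{key}, so
$A(q,x)y=A(q,y)x=a(q,y)x=0$. On $F$ we have $A(q,x)=a(q,x)=0$ as
well. Therefore $Z(q,x)\in W$, and likewise
$Z(iq,x)=-Z(q,ix)\in W$. The Bianchi identity and the pair symmetry
now give
\begin{align*}
g(R(q,iq)X,Y)&=-g(R(iq,X)q,Y)-g(R(X,q)iq,Y)\\
&=-g(Z(iq,X),Y)+g(Z(iq,Y),X)=0. \tag*{$\Box$}
\end{align*}

\begin{lem}
If $\nu\notin\g$, then $n=0$ and $\g$ is conjugate to $\g_2$.
\end{lem}

{\it Proof.} By \eqref{br}, $h$ is real on $W$, so $W\cap iW=0$. By
\eqref{pq}, for each $R\in\R(\g)$ there are $\alpha\in\Co$ and
$K\in E$ such that
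$$R(\lambda p,q)=(\lambda\alpha,0,\bar\lambda K,*)\qquad\text{for all }\lambda\in\Co.$$

Suppose that $\alpha\ne0$ for some $R$. Then $\Co\subset\k$, so $F=0$
and $W$ is complex. Hence $U=W=0$ and $n=0$. The algebra
$\g\cong\k=\Co$ is commutative and contains an element with
eigenvalues $\pm1$. The two eigenlines are isotropic and
$\g$-invariant, so $\g$ is conjugate to $\g_2$.

Suppose that $\alpha=0$ for all $R$. Then $\Co K\subset W$, so $K=0$
and $R(\lambda p,q)\in\g\cap\Real\nu=0$. By \eqref{key}, $a\equiv0$.
As $E_0=0$, Lemmas \ref{cond} and \ref{lin} give $\k=0$. Thus
$\g=\{N_Z+c(Z)\nu\mid Z\in W\}$ for a linear form $c$. Conjugation by
$\exp N_Y$ adds $2\im h(Y,Z)$ to $c(Z)$, so we may assume $c=0$. But
then $\g$ preserves the proper non-degenerate subspace
$\Real p\oplus W\oplus\Real q$, a contradiction. \qed

\section{Construction of the metrics}\label{secM}

\subsection{An upper bound for the holonomy}
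For $x\in V$ let $\partial_x$ and $\bar\partial_x$ be the holomorphic
and antiholomorphic derivatives in the direction $x$. A real function
$f$ on a domain in $V$ defines the Hermitian form
$$\hat h(x,y)=\partial_x\bar\partial_yf=h(\H x,y).$$
Suppose that the matrix function $\H$ is invertible and equals $1$ at
a base point. Then $\hat h$ is a Lorentz-K\"ahler metric. Its
Levi-Civita connection is the Chern connection
$d+\H^{-1}\partial\H$, with the curvature
\begin{equation}\label{curv}
R(\partial_x,\bar\partial_y)=-\bar\partial_y(\H^{-1}\partial_x\H).
\end{equation}
For $\g\subset\u(V)$ let $G^\Co\subset\mathrm{GL}(V)$ be the
connected Lie subgroup with the Lie algebra $\g^\Co=\g\oplus i\g$.

\begin{lem}\label{upper}
If $\H$ is a smooth map to $G^\Co$, then the holonomy algebra at the
base point is contained in $\g$.
\end{lem}

{\it Proof.} The form $\H^{-1}d\H$ takes values in the complex space
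$\g^\Co$, hence so does its $(1,0)$-part, which is the connection
form. So the holonomy algebra lies in $\g^\Co\cap\u(V)=\g$. \qed

\subsection{One potential for all admissible algebras}

\begin{theorem}\label{real}
Every admissible subalgebra $\g\subset\p$ is the holonomy algebra of
a real analytic Lorentz-K\"ahler metric on $\Co^{n+2}$.
\end{theorem}

The inclusion $A(W^\bot)\subset W$ enters through the following lemma.

\begin{lem}\label{Q}
For $(a,A)\in\k$ there is a $g$-symmetric real linear operator $Q_A$
on $E$, depending linearly on $A$, such that $Q_AE\subset W$ and
$Q_A-iA$ is antilinear.
\end{lem}

{\it Proof.} We have $E=E_0\oplus(W^\bot+iW^\bot)$. By Lemma
\ref{lin}, $A$ preserves both summands and annihilates
$W^\bot\cap iW^\bot$. So we may define
$$Q_A(T+X+iY)=iAT-2AY\in W\qquad(T\in E_0,\ X,Y\in W^\bot).$$
The operator $Q_A-iA$ sends $T+X+iY$ to $-iA(X-iY)$ and is therefore
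antilinear. Since $g(AY,X')=0$ for $X'\in W^\bot$,
$$g(Q_A(T+X+iY),\,T'+X'+iY')=g(iAT,T')+2g(iAY,Y'),$$
which is symmetric. \qed

\medskip

{\bf Proof of Theorem \ref{real}.} Let $\xi_1,\dots,\xi_d$ be a basis
of $\g$. Put $\xi(s)=\sum_{j=1}^ds^j\xi_j$ for $s\in\Real$, and let
$A(s)$ be the $\u(n)$-component of $\xi(s)$. Define
$P:\Real\to G^\Co$ by
$$P'=i\xi P,\qquad P(0)=1.$$
The $h$-adjoint $P^*$ satisfies $(P^*)'=P^*i\xi$, so it also takes
values in $G^\Co$. The matrix $P(s)$ preserves $\Co p$ and $p^\bot$.
Define $\mu(s)\ne0$ and complex linear maps $\zeta_s:p^\bot\to E$ by
$$Pq\equiv\mu q\pmod{p^\bot},\qquad Pw\equiv i\mu\,\zeta_s(w)\pmod{\Co p},$$
and put
$$h_s(x,y)=h(Px,Py),\qquad
\Phi_s(w)=2|\mu|^2\,g\big(Q_{A(s)}\zeta_s(w),\zeta_s(w)\big).$$
Write a point of $V$ as $w+uq$, where $w\in p^\bot$ and $u=s+it$. The
potential is
\begin{equation}\label{pot}
f=h(w,w)+\int_0^s\Big(\Phi_\sigma(w)+4\re h_\sigma(w,q)
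+4(s-\sigma)h_\sigma(q,q)\Big)\,d\sigma.
\end{equation}

{\it The metric.} Let $x,y\in p^\bot$, and abbreviate
$\zeta=\zeta_s(w)$. We have
$$\tfrac{d}{ds}h_s(w,w)=2h(i\xi Pw,Pw)=2|\mu|^2h(iA\zeta,\zeta).$$
Since $Q_A-iA$ is antilinear, $\Phi_s(w)$ differs from this by the
real part of a holomorphic quadratic form in $w$. Hence
$$\hat h(x,y)=h_s(x,y).$$
Next, $\bar\partial_qf=\frac12\partial_sf$. Put $Y=Q_{A(s)}\zeta\in W$.
As $Q_A$ is symmetric, $\partial_x\Phi_s=2|\mu|^2h(\zeta_s(x),Y)$, and so
$$\hat h(x,q)=h_s(x,q)+|\mu|^2h(\zeta_s(x),Y)=h_s(x,q)+h(Px,i\mu Y).$$
Now $N_Yp^\bot\subset\Co p$ and $N_YPq\equiv\mu Y$ modulo $\Co p$. So
the last two formulas say that $\hat h$ agrees on $p^\bot\times V$
with the Hermitian form $h(P\,\cdot\,,(1+iN_Y)P\,\cdot\,)$. Two such
forms differ by a real multiple of $h(i\nu P\,\cdot\,,P\,\cdot\,)$.
Consequently, for a real function $\kappa$,
$$\H=P^*(1+iN_Y+i\kappa\nu)P
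=P^*\exp\Big(iN_Y+i\big(\kappa+\tfrac12|Y|^2\big)\nu\Big)P.$$
On the line $w=0$ we have $Y=0$ and
$\hat h(q,q)=\frac14\partial_s^2f=h_s(q,q)$, so there $\H=P^*P$. In
particular, $\H(0)=1$.

{\it The upper bound.} Since $N_Y,\nu\in\g$, all three factors of
$\H$ lie in $G^\Co$. So $\hat h$ is a Lorentz-K\"ahler metric on $V$,
and by Lemma \ref{upper} its holonomy algebra at $0$ is contained in
$\g$.

{\it The lower bound.} Along the line $w=0$ the connection form is
$\frac12\H^{-1}\H'\,du=P^{-1}i\xi P\,du$. In the frame $P^{-1}$ it
becomes
$$i\xi\,du-P'P^{-1}ds=-\xi(s)\,dt.$$
This frame is therefore parallel along the axis $t=0$, and in it
$R(\partial_s,\partial_t)=-\xi'(s)$. By the Ambrose-Singer theorem
the holonomy algebra contains all $\xi'(s)$, and these span $\g$. \qed

\subsection{The algebras $\g_0$ and $\g_2$}\label{secTwo}
Both algebras are known to occur in signature $(2,2)$, see
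\cite{BI97,G}. We include the verification.

The algebra $\g_2$ contains $J$ and $\diag(1,-1)$. So its proper
non-zero invariant subspaces are $\Co p$ and $\Co q$, which are
isotropic. At the point $vp+uq$ near $0$ take
$f=2\re(v\bar u+\frac14v^2\bar u^2)$. Then
$\H=\diag(1+v\bar u,1+\bar vu)$, and by \eqref{curv} the curvature at
$0$ spans the diagonal matrices. By Lemma \ref{upper} the holonomy
algebra is $\g_2$.

We have $\g_0=\sl(I)$ with $I=\Real p\oplus\Real iq$. Its proper
non-zero invariant subspaces are the isotropic planes $\lambda I$,
$\lambda\in\Co^*$. Choose coordinates with $h=|z_1|^2-|z_2|^2$, put
$x=\re z_1>0$, $y=\re z_2$, and take $f=\frac23x^3-2y^2/x$ with the
base point $(1,0)$. Then
$$\H=\begin{pmatrix}x-y^2/x^3&y/x^2\\-y/x^2&1/x\end{pmatrix},\qquad\det\H=1,$$
so the holonomy algebra lies in $\su(1,1)$. For $y=0$,
$$\H^{-1}\H_x=\begin{pmatrix}x^{-1}&0\\0&-x^{-1}\end{pmatrix},\qquad
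\H^{-1}\H_y=\begin{pmatrix}0&x^{-3}\\-x^{-1}&0\end{pmatrix}.$$
The $x$-derivatives of these matrices at $x=1$ are multiples of
curvature operators, and they generate $\sl(2,\Co)$. Hence the
holonomy algebra is $\g_0$. This completes the proof of Theorem
\ref{main}.

\section{Examples: two missing holonomy algebras}\label{secE}

Let $n=1$ and $E=\Co e$ with $|e|=1$. Put $D=\diag(1,0,-1)$ and
$B=J+N_{ie}$, and consider
$$\g'=\spa_\Real\{D,N_e,\nu\},\qquad\g''=\spa_\Real\{B,N_e,\nu\}.$$
These algebras are of types I and III, so they are weakly irreducible
and not irreducible. Each is three-dimensional, is not commutative,
and contains a non-nilpotent matrix. For $n=1$ the list of
\cite[Th.~3.1]{G} has only two three-dimensional members: the
commutative algebra $\spa_\Real\{J,N_e,\nu\}$, and the algebra
$\spa_\Real\{N_e,N_{ie},\nu\}$ of nilpotent matrices. So neither
$\g'$ nor $\g''$ is conjugate to an algebra of that list.

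Since this contradicts a published theorem, we give metrics that can
be checked without Theorem \ref{real}. Use the coordinates
$vp+ze+uq$, and let $s=\re u$. In both examples $\H(0)=1$ and
$d\H(0)=0$. By \eqref{curv}, the derivatives
$\partial_x\bar\partial_y\H(0)$ and
$\partial_x^2\bar\partial_y\H(0)$ are then values of $-R$ and
$-\nabla R$, so they lie in the complexified holonomy algebra.

\medskip

{\bf Example 1.} Let
$$f=|z|^2+4\re\int_0^s\big(ve^{2i\sigma^2}-iz\sigma^3e^{i\sigma^2}\big)d\sigma.$$
With $\lambda=e^{2is^2}$ and $y=is^3e^{-is^2}$ we get
$$\H=\begin{pmatrix}\lambda&-\lambda y&*\\0&1&y\\0&0&\lambda^{-1}\end{pmatrix}
=\exp(2is^2D)\exp(yN_e+*\,\nu).$$
At the origin, $\partial_u\bar\partial_u\H=iD$,
$\partial_u^2\bar\partial_u\H=\frac{3i}4N_e$ and
$\partial_v\bar\partial_u\H=\nu$. By Lemma \ref{upper} the holonomy
algebra is $\g'$.

This contradicts \cite[Th.~6.1]{G}. The proof given there concludes,
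from the eigenvalues of a parallel transported holonomy element, that
a certain parallel bundle of bivectors has no $p\wedge\bar p$
component in a chosen frame. The transported element, however, need
not be diagonal in that frame.

\medskip

{\bf Example 2.} Let
$$f=e^{s^2}\big(|z|^2-\re z^2\big)+4\re\int_0^se^{\sigma^2}(v+\sigma^2z)\,d\sigma.$$
With $y=s(z-\bar z)$ we get
$$\H=e^{s^2}\begin{pmatrix}1&s^2-y&*\\0&1&s^2+y\\0&0&1\end{pmatrix}
=\exp(-is^2B+yN_e+*\,\nu).$$
At the origin, $\partial_u\bar\partial_u\H=-\frac i2B$,
$\partial_z\bar\partial_u\H=\frac12N_e-\frac i2\nu$ and
$\partial_v\bar\partial_u\H=-\frac i2\nu$. By Lemma \ref{upper} the
holonomy algebra is $\g''$.

This algebra is absent already from the list of Berger algebras in
\cite[Th.~5.1]{G}. The last lemma in the proof of that theorem
asserts that the vectors $X-\overline{T(X)}$ and
$iX+i\overline{T(X)}$ span the whole space in question. They may span
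only a real form of it, as happens here.

\end{document}
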